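\documentclass[11pt, reqno]{article}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\ve{\varepsilon}
\def\Ceff{C_{\mathrm{eff}}}

\title{Minimal spanning arborescence without loop contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ray and Sen proved that, for exponential weights, the wired limit of the minimal spanning arborescence exists on a class of transient trees. They also proved that on nonamenable unimodular graphs its components are one-ended, provided that a certain loop contracting walk is transient. Both proofs are built on the algorithm of Chu, Liu, Edmonds and Bock.

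We give short proofs of both theorems which use neither the algorithm nor the walk. The first follows from a one-line recursion, valid on every transient tree, for the cost of connecting a vertex to the boundary. The second follows by exchanging edges between two minimizers. It turns out to need no assumption on the walk, and it holds for every continuous weight distribution.
\end{abstract}

\section{Introduction}\label{sec:intro}

Give independent random weights to the two orientations of each edge of a finite graph. Among the spanning trees oriented towards a fixed vertex, the lightest is called the \textbf{minimal spanning arborescence (MSA)}. Its unoriented relative, the minimal spanning tree, has a well developed theory on infinite graphs; see Lyons, Peres and Schramm \cite{LPS}. In that theory the infinite volume limit comes for free, since an edge belongs to the tree exactly when it is not the heaviest edge of any cycle. For the MSA, even the existence of the limit requires an argument.

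The study of this limit was begun by Ray and Sen \cite{RS}. Their main tool is the cycle contraction algorithm of Chu and Liu, Edmonds and Bock \cite{CL,Edmonds,Bock}, from which they extract a process called the CLEB walk. The MSA of the complete graph has since been studied by Bagchi and Ray \cite{BR} and by Bagchi, de la Fuente and Krishnan \cite{BFK}. We know of no other proof of the existence and one-endedness theorems of \cite{RS}. The aim of this article is to derive both directly from the definition of the MSA.

\subsection{Definitions and main results}

Throughout, $G=(V,E)$ is an infinite, connected, locally finite graph. Multiple edges are allowed and self-loops are not. The set $\vec E$ contains both orientations of each edge, and the weights $(U_{\vec e})_{\vec e\in\vec E}$ are i.i.d.\ with a continuous (that is, atomless) distribution on $[0,\infty)$.

Let $S\subset V$ be finite. An \textbf{arborescence on $S$} is a subset of $\vec E$ with one outgoing edge from each vertex of $S$, no outgoing edge from any other vertex, and no oriented cycle. An edge together with its reversal counts as a cycle. These sets are exactly the spanning arborescences of the wired graph, in which $V\setminus S$ is glued into one boundary vertex. Almost surely, distinct finite sets of edges have distinct total weights, and we always work on this event. There is then a unique lightest arborescence on $S$. We call it $T_S$ and denote its weight by $m(S)$.

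We say that the \textbf{wired MSA limit exists} if, for each vertex $v$, the outgoing edge of $v$ in $T_S$ is the same for all sufficiently large finite $S$, meaning all $S$ that contain some finite set depending on $v$ and the weights. In that case $T_S$ converges along every exhaustion, always to the same limit $T$.

\begin{thm}\label{thm:convergence}
Let $G$ be a locally finite tree on which simple random walk is transient, and let the weights be i.i.d.\ Exponential$(1)$. Then the wired MSA limit in $G$ exists almost surely.
\end{thm}

Theorem 1.1 of \cite{RS} asserts this for bounded subdivisions of transient trees with no vertex of degree $2$. Replacing each edge by a path of length at most $M$ multiplies effective resistances by at most $M$, so those trees are transient and are covered by Theorem~\ref{thm:convergence}.

The second theorem concerns unimodular random rooted graphs, whose definition is recalled in Section~\ref{sec:unimod}. Such a graph $(G,\rho)$ is \textbf{invariantly amenable} if it has invariant percolations $\omega$ with finite clusters for which $\E(|\partial\omega(\rho)|/|\omega(\rho)|)$ is arbitrarily small. Here $\omega(\rho)$ is the cluster of the root and $\partial$ denotes the outer vertex boundary. It is \textbf{invariantly nonamenable} if it is not invariantly amenable, even after conditioning on an event of positive probability that does not depend on the position of the root. The last clause is vacuous for ergodic laws. It rules out mixtures with an amenable part, and this is also how the hypothesis is used in \cite[Lemma 5.10(c)]{RS}. An infinite tree is \textbf{one-ended} if it does not contain two disjoint infinite simple paths.

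\begin{thm}\label{thm:end}
Let $(G,\rho)$ be an infinite, invariantly nonamenable, unimodular random rooted graph with $\E(\deg(\rho))<\infty$. Given the graph, let the weights be i.i.d.\ with any continuous distribution on $[0,\infty)$. Then almost surely the wired MSA limit exists, it has infinitely many components, and every component is infinite and one-ended.
\end{thm}

Theorem 1.3 of \cite{RS} reaches this conclusion under two further assumptions: the weights are exponential, and the CLEB walk is transient. Since both are removed, Theorem~\ref{thm:end} also settles \cite[Conjecture 7.2]{RS} for nonamenable unimodular transitive graphs, such as regular trees with uniform weights. We do not reprove the results of \cite{RS} on the transience of the walk itself, which our proofs bypass.

\subsection{Main techniques and perspectives}

The proof of Theorem~\ref{thm:convergence} in \cite{RS} develops a sequential form of the contraction algorithm, recovers part of the MSA from a single walk, extends this to infinite graphs, and then compares the escape probabilities of that walk with those of simple random walk. We look instead at one number,
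\[
\phi_S(v):=m(S)-m(S\setminus\{v\}),\qquad v\in S,
\]
the extra cost incurred when $v$ is no longer part of the boundary. It increases with $S$, and if it stays bounded then the outgoing edge of $v$ stabilizes. On a tree it satisfies a recursion which, for exponential weights, is dominated by the series and parallel laws. Recursions for differences of optimal costs are the standard device of the objective method of Aldous and Steele \cite{AS}. Comparisons between exponential edge variables and effective conductance appear, for other optimization problems, in the work of Lyons, Pemantle and Peres \cite{LPP}.

Our only combinatorial tool is to exchange, between two arborescences, the edges whose tails lie in a given set. This is a familiar operation, and Lemmas~\ref{lem:monotone} and~\ref{lem:exit} are close to known finite results. See Buslov \cite{Buslov} on related minimal forests, and Schrijver \cite{Schrijver} and Murota and Takazawa \cite{MT} on the exchange and convexity properties of branchings. The monotonicity of connectivity implied by Lemma~\ref{lem:exit}(a) was obtained from the contraction algorithm in \cite[Proposition 3.8]{RS}. We prove both lemmas from scratch.

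For one-endedness we keep the plan of \cite{RS}, which belongs to the tradition of \cite{BLPS,LPS}: if two-ended components exist, join two of them and contradict the mass transport principle. The simplification is in the joining. We force all the outgoing edges of a finite set at once, by an event independent of the other weights, so no perturbation or absolute continuity lemmas are needed.

\paragraph{Organization:} Section~\ref{sec:criterion} gives the criterion for convergence. Section~\ref{sec:trees} checks it on trees, which completes the proof of Theorem~\ref{thm:convergence}. Section~\ref{sec:end} proves Theorem~\ref{thm:end} and does not use Section~\ref{sec:trees}. Section~\ref{sec:open} lists two questions.

\section*{Summary of notations}
\begin{itemize}
\item $S$ and $S'$ are always finite sets of vertices, and $S\setminus v$ means $S\setminus\{v\}$.
\item $\cO(v)$ is the set of outgoing edges from $v$.
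\item For $\tau\subset\vec E$, $U(\tau)$ is its total weight and $\tau[A]$ is the set of its edges with tail in $A$.
\item The \textbf{future} of $x$ in an arborescence is the path obtained by following outgoing edges from $x$ for as long as possible. The \textbf{past} of $x$ is the set of vertices whose future contains $x$.
\item $r_S(x)$ is the last vertex of the future of $x$ in $T_S$. Thus $r_S(x)\notin S$, and $r_S(x)=x$ if $x\notin S$. The two endpoints of an edge of $T_S$ have the same value of $r_S$.
\item $\phi(v):=\sup_{S\ni v}\phi_S(v)$.
\end{itemize}

\section{A criterion for convergence}\label{sec:criterion}

Fix $G$ and a vertex $v$. For $S\ni v$ and $\vec e\in\cO(v)$, put
\[
c_S(\vec e):=\min\{U(\tau):\tau\text{ is an arborescence on $S$ containing }\vec e\,\}-m(S\setminus v),
\]
where $\min\emptyset=\infty$. The outgoing edge of $v$ in $T_S$ minimizes $c_S$ over $\cO(v)$, and the minimum is $\phi_S(v)$.

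\begin{lemma}\label{lem:monotone}
If $v\in S\subseteq S'$, then $c_S(\vec e)\le c_{S'}(\vec e)$ for all $\vec e\in\cO(v)$. In particular $\phi_S(v)\le\phi_{S'}(v)$.
\end{lemma}

\begin{proof}
Let $\tau$ be an arborescence on $S'$ containing $\vec e$, and let $P\subseteq S$ be the past of $v$ in $T_{S\setminus v}$, including $v$. Set
\[
\sigma=\tau[P]\cup T_{S\setminus v}[P^c],\qquad \sigma'=T_{S\setminus v}[P]\cup\tau[P^c].
\]
A cycle in either set would have to both enter and leave $P$. But no edge of $T_{S\setminus v}$ joins $P$ to $P^c$, so $\sigma$ never enters $P$ and $\sigma'$ never leaves it. Hence $\sigma$ is an arborescence on $S$ containing $\vec e$, and $\sigma'$ is an arborescence on $S'\setminus v$. Since $U(\sigma)+U(\sigma')=U(\tau)+m(S\setminus v)$,
\[
c_S(\vec e)\le U(\sigma)-m(S\setminus v)=U(\tau)-U(\sigma')\le U(\tau)-m(S'\setminus v).
\]
Now minimize over $\tau$.
\end{proof}

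\begin{proposition}\label{prop:criterion}
If $\phi(v)<\infty$ almost surely for every $v$, then the wired MSA limit exists almost surely.
\end{proposition}

\begin{proof}
Fix $v$ and let $c(\vec e)=\sup_S c_S(\vec e)$. By Lemma~\ref{lem:monotone} and the finiteness of $\cO(v)$, the minimum of $c$ over $\cO(v)$ is $\phi(v)<\infty$. Each difference $c(\vec e)-U_{\vec e}$ depends only on the weights outside $\cO(v)$. Given those weights, the finite values among the $c(\vec e)$ are therefore independent and atomless, so $c$ almost surely has a unique minimizer $\vec f$. For all large $S$ and all other $\vec e\in\cO(v)$ we then have $c_S(\vec e)>c(\vec f)\ge c_S(\vec f)$. Thus $\vec f\in T_S$ for all large $S$.
\end{proof}

\section{Comparison with effective conductance}\label{sec:trees}

Give every edge unit conductance, and write $\Ceff(v\leftrightarrow A)$ for the effective conductance between $v$ and $A$. By definition $\Ceff(v\leftrightarrow\infty)=\inf_{S\ni v}\Ceff(v\leftrightarrow V\setminus S)$, and this is positive if and only if simple random walk is transient \cite[Chapter 2]{LP}.

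\begin{proposition}\label{prop:tail}
Let $G$ be a tree with i.i.d.\ Exponential$(1)$ weights. For $v\in S$ and $t\ge0$,
\[
\P(\phi_S(v)>t)\le \exp\big(-t\,\Ceff(v\leftrightarrow V\setminus S)\big).
\]
\end{proposition}

\begin{proof}
Root the tree at $v$, let $G_x$ be the subtree formed by $x$ and its descendants, and write $U_{xy}$ for the weight of the edge from $x$ to $y$. Using only edges of $G_x$, let $a_x$ be the least weight of an arborescence on $S\cap G_x$ (or $\infty$ if there is none), and let $b_x$ be the least weight of one on $(S\cap G_x)\setminus x$. Note that $b_x$ is finite, since every edge can be directed towards $x$. Put $\psi_x=a_x-b_x\in[0,\infty]$. Then $\psi_v=\phi_S(v)$, and $\psi_x=0$ for $x\notin S$.

Let $x\in S$, and let $y$ range over its children. The only possible cycles in a tree consist of an edge and its reversal. So $y$ is free to point to $x$ unless $x$ points to $y$, and the subtrees $G_y$ do not otherwise interact. This gives
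\[
b_x=\sum_y\min(a_y,\,b_y+U_{yx}),\qquad
a_x=b_x+\min_y\big(U_{xy}+a_y-\min(a_y,\,b_y+U_{yx})\big),
\]
that is,
\begin{equation}\label{eq:recursion}
\psi_x=\min_y\big(U_{xy}+(\psi_y-U_{yx})^+\big).
\end{equation}
Let $C_x$ be the effective conductance in $G_x$ between $x$ and $G_x\setminus S$. By the series and parallel laws,
\begin{equation}\label{eq:series}
C_x=\sum_y\mu_y,\qquad\text{where $\mu_y=\frac{C_y}{1+C_y}$ if $y\in S$, and $\mu_y=1$ if $y\notin S$.}
\end{equation}

We show by induction on $|S\cap G_x|$ that $\P(\psi_x>t)\le e^{-C_xt}$ for all $x\in S$ and $t\ge0$. Let $Z_y=(\psi_y-U_{yx})^+$. If $y\in S$, the induction hypothesis gives, for $s\ge0$,
\[
\P(Z_y>s)\le\int_0^\infty e^{-u}e^{-C_y(s+u)}\,du=\frac{e^{-C_ys}}{1+C_y}\le(1-\mu_y)e^{-\mu_ys}.
\]
If $y\notin S$ then $Z_y=0$, and the final bound still holds. In both cases
\[
\P(U_{xy}+Z_y>t)\le e^{-t}+\int_0^te^{-u}(1-\mu_y)e^{-\mu_y(t-u)}\,du=e^{-\mu_yt}.
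\]
The terms of the minimum in \eqref{eq:recursion} involve disjoint sets of weights and so are independent. Therefore $\P(\psi_x>t)\le\prod_ye^{-\mu_yt}=e^{-C_xt}$ by \eqref{eq:series}. (If $x$ has no children, then $C_x=0$ and the bound is trivial.) Taking $x=v$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
By Lemma~\ref{lem:monotone} and Proposition~\ref{prop:tail}, $\P(\phi(v)>t)\le\exp(-t\,\Ceff(v\leftrightarrow\infty))$ for every $v$. The conductance is positive by transience, so $\phi(v)<\infty$ almost surely, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Ends of the MSA}\label{sec:end}

In this section the weights have an arbitrary continuous distribution on $[0,\infty)$.

\subsection{Moving the boundary}

The two lemmas of this subsection are deterministic and hold in any graph.

\begin{lemma}\label{lem:exit}
Let $S\subseteq S'$, let $x\in V$, and put $z=r_S(x)$.
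\begin{enumerate}[(a)]
\item $r_{S'}(x)=r_{S'}(z)$.
\item If $z\notin S'$, then $x$ has the same future in $T_S$ and in $T_{S'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=\{y:r_S(y)=z\}$, $Y=\{y:r_{S'}(y)=r_{S'}(x)\}$ and $Q=X\cap Y$, so that $x\in Q$. Assume that $z\notin Y$ or $z\notin S'$. Since $z$ is the only vertex of $X$ outside $S$, this assumption gives $Q\cap S=Q\cap S'$. Set
\[
\sigma=T_{S'}[Q]\cup T_S[Q^c],\qquad\sigma'=T_S[Q]\cup T_{S'}[Q^c].
\]
A cycle of $\sigma$ would have to leave $Q$ and come back. It leaves along an edge of $T_{S'}$, so it stays in $Y$ and must exit $X$. From outside $X$ it follows edges of $T_S$, which never enter $X$. Hence $\sigma$ has no cycle and is an arborescence on $S$. Symmetrically, $\sigma'$ is an arborescence on $S'$. As $U(\sigma)+U(\sigma')=m(S)+m(S')$, both are minimal, and uniqueness gives $T_S[Q]=T_{S'}[Q]$.

These common edges leave neither $X$ nor $Y$. So the future of $x$ in $T_S$ stays in $Q$ and consists of edges of $T_{S'}$. This proves (b). It also shows that $z\in Y$, so the case $z\notin Y$ cannot occur, which proves (a).
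\end{proof}

Write $x\sim y$ if $r_S(x)=r_S(y)$ for some $S$. By Lemma~\ref{lem:exit}(a) this equality persists when $S$ is enlarged, so $\sim$ is an equivalence relation. We refer to its equivalence classes simply as \textbf{classes}. By definition, the future of a vertex in any $T_S$ stays within its class.

\begin{lemma}\label{lem:two}
If there are at least two classes, then $\phi(v)<\infty$ for every $v$.
\end{lemma}

\begin{proof}
Take a simple oriented path $\gamma$ from $v$ to a vertex $u\not\sim v$, all of whose other vertices lie in the class of $v$. Let $S$ contain $\gamma$. Add the edges of $\gamma$ to $T_{S\setminus v}$, deleting the old outgoing edges from their tails. The future of $u$ in $T_{S\setminus v}$ avoids the class of $v$, so no cycle is created and we obtain an arborescence on $S$. Thus $\phi_S(v)\le U(\gamma)$ for all large $S$, and hence for all $S\ni v$ by Lemma~\ref{lem:monotone}.
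\end{proof}

\subsection{The MSA in unimodular graphs}\label{sec:unimod}

A random rooted graph, possibly with marks, is \textbf{unimodular} if it obeys the mass transport principle
\[
\E\sum_{x\in V}F(\rho,x)=\E\sum_{x\in V}F(x,\rho)
\]
for every nonnegative measurable function $F$ of the marked graph and two of its vertices that is invariant under isomorphisms. A percolation is \textbf{invariant} if the graph marked by it is unimodular. We use two standard facts from \cite{AL}. Unimodularity is preserved by adding marks whose conditional law does not depend on the root, and by biasing with a density that does not depend on the root. Also, a property which almost surely holds at the root almost surely holds at every vertex.

From now on $(G,\rho)$ is as in Theorem~\ref{thm:end}.

\begin{lemma}\label{lem:classes}
Let $B\subseteq V$ be determined measurably by the weighted graph, without reference to the root. Almost surely, $B$ is empty or meets infinitely many classes.
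\end{lemma}

\begin{proof}
Suppose that the event $\cA$, that $B$ is nonempty and meets finitely many classes, has positive probability. Let $p(G)=\P(\cA\mid G)$, and bias the law by a density proportional to $\mathbf 1_{\cA}/p(G)$. The new law is unimodular, $\cA$ holds almost surely, and $(G,\rho)$ has its original law conditioned on $\{p(G)>0\}$. We obtain a contradiction by showing that this graph is invariantly amenable.

Choose uniformly one of the classes meeting $B$. For each vertex $x$, let $\pi(x)$ be a nearest vertex of that class, with ties broken uniformly and independently. Let $R$ contain each vertex with probability $\ve$, independently of everything else.

For $x\in V$ define distinct vertices by $x_0=x$ and $x_k=r_{\{x_0,\dots,x_{k-1}\}}(x)$. By Lemma~\ref{lem:exit}(b), $r_S(x)$ is the first $x_k$ outside $S$. The sequence is independent of $R$, so almost surely it has a first term in $R$, which we call $h(x)$. Then $h(x)=r_{S\setminus R}(x)$ for all large $S$. Consequently, by Lemma~\ref{lem:exit}(a),
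\begin{equation}\label{eq:same}
r_{S}(x)=r_{S}(y)\ \text{ and }\ S\cap R=\emptyset\quad\Longrightarrow\quad h(x)=h(y).
\end{equation}

Let $\omega$ be the invariant percolation in which an edge with endpoints $x,y$ is open when $h(\pi(x))=h(\pi(y))$. If each $x$ sends unit mass to $h(\pi(x))$, then the root receives expected mass $1$. So every vertex receives finite mass, and all clusters of $\omega$ are finite.

Since $\pi(x)\sim\pi(y)$ for all $x,y$, \eqref{eq:same} shows that the conditional probability that a given edge is closed, given everything except $R$, tends to $0$ as $\ve\to0$. Let $N(x)$ be the number of closed edges at $x$. Dominated convergence and $\E(\deg(\rho))<\infty$ give $\E N(\rho)\to0$. Finally, let each $x$ spread mass $N(x)$ evenly over its cluster. This yields $\E(|\partial\omega(\rho)|/|\omega(\rho)|)\le\E N(\rho)\to0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
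Lemma~\ref{lem:classes} with $B=V$ shows that there are infinitely many classes. By Lemma~\ref{lem:two} and Proposition~\ref{prop:criterion}, the limit $T$ exists. It has no cycles and has one outgoing edge at each vertex, so its components are infinite trees. Each lies within a class, so there are infinitely many of them.

Let $B$ be the set of vertices with infinite past in $T$. It suffices to prove that $B=\emptyset$. Indeed, a simple path in $T$ that once moves against the orientation must keep doing so. Hence, if $B=\emptyset$, every infinite simple path is a future, and any two futures in one component merge.

Let each vertex of $B$ send unit mass along its outgoing edge, whose head is again in $B$. By local finiteness, each vertex of $B$ receives mass at least $1$. The mass transport principle forces equality, so almost surely
\begin{equation}\label{eq:nomerge}
\text{no vertex has two incoming edges in $T$ with tails in $B$.}
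\end{equation}
Now fix a realization of $G$ for which the statements above, and Lemma~\ref{lem:classes} for $B$, hold almost surely over the weights. Suppose that $\P(B\neq\emptyset)>0$ on this graph. We show that \eqref{eq:nomerge} fails with positive probability.

\medskip
\emph{Step 1: an event outside a finite set.} For a finite connected set $K$ and a vertex $u\notin K$ adjacent to it, let $\cE(K,u)$ be the event that
\begin{enumerate}[(i)]
\item for every $S$, the future of $u$ in $T_{S\setminus K}$ avoids $K$;
\item there are distinct $z_1,z_2\in K$ such that, for each $i$, infinitely many vertices $x$ satisfy $r_{S\setminus K}(x)=z_i$ for some $S$.
\end{enumerate}
This event depends only on the weights of edges with tail outside $K$. We claim that if $B\ne\emptyset$, then it occurs for some pair $(K,u)$.

By Lemma~\ref{lem:classes} we can pick $b_1\not\sim b_2$ in $B$. Take a finite connected set containing both. It meets only finitely many classes, so we can follow a path from it until we first reach a vertex $u$ in none of these classes. Let $K$ be the set together with the vertices of the path before $u$. The class of $u$ is disjoint from $K$, so (i) holds.

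Let $x$ be in the past of $b_i$ in $T$, and choose $S\supseteq K$ so large that the future of $x$ in $T_S$ contains $b_i$. Then $r_{S\setminus K}(x)\in K$. Otherwise $r_{S\setminus K}(x)\notin S$, and by Lemma~\ref{lem:exit}(b) the future of $x$ in $T_S$ would avoid $K$. Moreover $r_{S\setminus K}(x)\sim x\sim b_i$. As $K$ is finite, infinitely many such $x$ give the same vertex $z_i\sim b_i$. This proves (ii), and the claim.

There are countably many pairs $(K,u)$, so we may fix a deterministic one with $\P(\cE(K,u))>0$.

\medskip
\emph{Step 2: forcing the edges inside.} Fix an arborescence $\sigma$ on $K$ in which the future of every vertex of $K$ ends at $u$. Let $\cL$ be the event that each edge of $\sigma$ is the lightest outgoing edge from its tail. This event has probability $\prod_{x\in K}1/\deg(x)>0$ and is independent of $\cE(K,u)$. On the intersection of the two events,
\[
T_S=\sigma\cup T_{S\setminus K}\qquad\text{for all }S\supseteq K.
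\]
Indeed, the right side has no cycle by (i). It is minimal because any arborescence on $S$ consists of an arborescence on $S\setminus K$ and one outgoing edge from each vertex of $K$.

By Lemma~\ref{lem:exit}(b), each vertex $x$ in (ii) has the same future in $T_{S\setminus K}$ for all large $S$. Its future in $T$ therefore first meets $K$ at $z_i$. By local finiteness, $T$ contains an edge from some $y_i\in B\setminus K$ to $z_i$, for $i=1,2$. The futures of $y_1$ and $y_2$ enter $K$ at different vertices and then follow $\sigma$ to $u$. Where they first meet, they arrive along two different edges, both with tails in $B$. This contradicts \eqref{eq:nomerge} and completes the proof.
\end{proof}

\section{Open questions}\label{sec:open}

The criterion of Section~\ref{sec:criterion} holds in every graph, but the recursion \eqref{eq:recursion} is special to trees.

\begin{question}
Does the bound of Proposition~\ref{prop:tail} hold in every graph? If so, the wired MSA limit with exponential weights exists in every transient graph, including $\Z^d$ for $d\ge3$.
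\end{question}

\begin{question}
For which $d$ does $\Z^d$ have more than one class? By Lemma~\ref{lem:two} and Proposition~\ref{prop:criterion}, the limit exists whenever this is almost surely so.
\end{question}

\end{document}
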